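\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The maximum number of subsequences obtained via the deletion channel, for every length and number of runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines, for all $n$, $r$ and $t$, the largest number of subsequences that $t$ deletions can produce from a binary string of length $n$ with $r$ runs.
Liron and Langberg found this maximum when $r$ divides $n$.
In general the order of the runs matters, and we identify an explicit string that is optimal for all $t$ at once.
We give an exact expression for its number of subsequences, and evaluate it within a factor $O(n)$ throughout the range of parameters.
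We also find the strings with the most and the fewest subsequences for every prescribed multiset of run lengths.
The main tool is a product formula for the effect of reflecting a substring.
Finally, we show that the main theorem holds only for the binary alphabet: over every larger alphabet there are $n$ and $r$ for which no string is optimal for all $t$.
\end{abstract}

\section{Introduction}

For a binary string $X$ of length $n$ and an integer $0\le t\le n$, let $D_t(X)$ be the set of distinct subsequences of $X$ of length $n-t$.
These are the possible outputs of a channel that deletes $t$ symbols of $X$, and estimates of $|D_t(X)|$ are a basic ingredient in the study of codes for such channels.

Most estimates involve the number $r$ of {\em runs} of $X$, that is, of maximal blocks of equal symbols.
Levenshtein \cite{Lev66} showed that
$$
\binom{r-t+1}{t}\le |D_t(X)|\le\binom{r+t-1}{t}.
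$$
Calabi and Hartnett \cite{Cal69} proved that the alternating string $C_n=0101\dots$ has the most subsequences among all strings of length $n$.
In the explicit form due to Hirschberg and Regnier \cite{HR},
\begin{equation}\label{eq:HR}
|D_t(X)|\le |D_t(C_n)|=\sum_{i=0}^t\binom{n-t}{i}.
\end{equation}
Exact formulas for $t\le5$ appear in \cite{MKB}.

The work closest to ours is that of Liron and Langberg \cite{LL}.
They determine the minimum of $|D_t(X)|$ for all $n$, $r$ and $t$.
For the maximum they prove
\begin{equation}\label{eq:LL}
|D_t(X)|\le |D_t(B_{r,\lceil n/r\rceil})|,
\end{equation}
where the {\em balanced} string $B_{r,k}$ has $r$ runs of length $k$.
This is tight when $r$ divides $n$. In all other cases it compares $X$ with a longer string.
Their expression for $|D_t(B_{r,k})|$ is a multiple alternating sum, and they pose its asymptotic evaluation as an open problem.
Li, Wang and Fu \cite{LWF} recently extended these bounds to $q$-ary strings.
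They too identify the maximum when $r$ divides $n$, and otherwise give a bound that need not be tight.

\subsection{Our results and proof techniques}

As in \cite{LL}, $S(x_1,\dots,x_r)$ is the binary string that starts with $0$ and has run lengths $x_1,\dots,x_r$, and $j\times a$ stands for $j$ consecutive entries equal to $a$.
Given $1\le r\le n$, write $n=rk+s$ with $0\le s<r$, and define the {\em almost balanced} string
$$
A_{n,r}=S\big(k,\ s\times(k+1),\ (r-s-1)\times k\big).
$$
Its long runs form a single block, which begins at the second run.
Our main result (Theorem~\ref{t:main}) is that for every binary string $X$ of length $n$ with $r$ runs, and every $t$,
\begin{equation}\label{eq:main}
|D_t(X)|\le |D_t(A_{n,r})|.
\end{equation}
Up to reversal and complementation, no other string attains the maximum for all $t$.
Table~\ref{tab} gives an example.

\begin{table}[t]
\caption{Four orderings of the same runs ($n=8$, $r=6$), and the earlier upper bounds}\label{tab}
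\centering
\begin{tabular}{llccc}
$X$ & runs & $|D_2|$ & $|D_3|$ & $|D_4|$\\ \hline
00101011 & 2,1,1,1,1,2 & 13 & 16 & 13\\
01101101 & 1,2,1,2,1,1 & 15 & 19 & 14\\
01001101 & 1,1,2,2,1,1 & 15 & 20 & 15\\
01100101 $=A_{8,6}$ & 1,2,2,1,1,1 & 15 & 21 & 16\\ \hline
bound (\ref{eq:HR}) & & 22 & 26 & 16\\
bound (\ref{eq:LL}) & & 21 & 46 & 70
\end{tabular}
\end{table}

We obtain (\ref{eq:main}) from a finer statement.
For {\em every} multiset of run lengths, one explicit ordering maximizes $|D_t|$ for all $t$, and another minimizes it for all $t$ (Theorems~\ref{t:maxorder} and~\ref{t:minorder}).

We then evaluate the maximum.
Let
\begin{equation}\label{eq:Phi}
c_x=z+z^2+\dots+z^x,\qquad
\lambda_x=\frac{c_x+\sqrt{c_x^2+4z^x}}{2},\qquad
\Phi(n,r,t)=\inf_{z\ge1/2}\ z^{t-n}\lambda_k^{\,r-s}\lambda_{k+1}^{\,s}.
\end{equation}
Theorem~\ref{t:asym} states that, with no restriction on the parameters,
$$
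\frac{\Phi(n,r,t)}{8(n+1)}\le |D_t(A_{n,r})|\le 8\,\Phi(n,r,t).
$$
The case $s=0$ answers the asymptotic question of \cite{LL} up to a factor $O(n)$.
It also follows that (\ref{eq:main}) improves on both (\ref{eq:HR}) and (\ref{eq:LL}) by exponential factors in a wide range (Corollary~\ref{c:gap}).

In view of \cite{LWF}, one would expect an analogue of $A_{n,r}$ over every alphabet.
We disprove this for each $q\ge3$: for infinitely many pairs $(n,r)$, no $q$-ary string is optimal for all $t$ (Theorem~\ref{t:qary}).

Like \cite{LL}, we reach the extremal strings by a sequence of monotone operations.
All of ours are instances of one {\em reflection} operation, which reverses a substring and possibly complements it.
The idea comes from the study of {\em continuants}, the denominators of continued fractions.
Motzkin and Straus \cite{MS} and Ramharter \cite{Ram} found the extremal orderings of the entries of a continuant.
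The use of block reversals and of the alternating order, and the shape of our extremal orderings, go back to that work (see also \cite{DZ}).
The total $\sum_t|D_t(X)|$ is known to be related to continued fractions \cite{Zak}, but an inequality between totals does not give one for each $t$.
Our new step is to show that a reflection changes the {\em generating polynomial} of the subsequences by a product of two polynomials, each with coefficients of a single sign.
A similar positivity of $2\times2$ determinants holds for the $q$-rationals of Morier-Genoud and Ovsienko \cite{MO}, which are defined by different matrices.

\subsection{Structure}
Section~\ref{sec:tools} develops the reflection operation.
Section~\ref{sec:max} proves the maximality of $A_{n,r}$, and Section~\ref{sec:upper} counts its subsequences.
Section~\ref{sec:min} treats the orderings with the fewest subsequences.
Section~\ref{sec:dp} uses deletion patterns to prove the negative result for larger alphabets.

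\section{Tools for comparing numbers of subsequences}\label{sec:tools}

Strings are binary until Section~\ref{sec:dp}.
We write $X^R$ for the reversal of a string or sequence, and $\overline X$ for the complement of a string.
For $X$ of length $n$ let
$$
F_X(z)=\sum_{t=0}^n|D_t(X)|\,z^{n-t}.
$$
This polynomial is unchanged by reversal and by complementation.
For a sequence $\alpha$ of run lengths we abbreviate $F_{S(\alpha)}$ to $F(\alpha)$.

A polynomial {\em has sign $+1$} if it is nonzero and all its coefficients are nonnegative.
It has sign $-1$ if its negative has sign $+1$, and sign $0$ if it is zero.
Signs multiply.
We write $f\sqsubset g$ if $g-f$ has sign $+1$, and $f\sqsubseteq g$ if $f\sqsubset g$ or $f=g$.

We order strings lexicographically, treating the end of a string as a symbol lying between $0$ and $1$.
For example, $10<1<11$.
Let $\sgn(Y,Z)$ be $+1$, $0$ or $-1$ according as $Y<Z$, $Y=Z$ or $Y>Z$.

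\subsection{Partitioning by the first symbol}

For $a\in\{0,1\}$, let $f_a(X)=F_{X'}$, where $X'$ is the part of $X$ after its first $a$.
If $a$ does not occur, let $f_a(X)=0$.
Partitioning the subsequences by their first symbol, as in \cite{HR}, gives
$$
F_X=1+z\big(f_0(X)+f_1(X)\big).
$$
A change of variables makes this recursion linear. Put
$$
\theta=2z-1,\qquad m_a(X)=1+\theta f_a(X),\qquad m(X)=\begin{pmatrix}m_0(X)\\ m_1(X)\end{pmatrix},
$$
$$
u=\begin{pmatrix}1\\1\end{pmatrix},\qquad
M_0=\begin{pmatrix}z&z\\0&1\end{pmatrix},\qquad
M_1=\begin{pmatrix}1&0\\z&z\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
For $X=a_1\dots a_n$ let $M_X=M_{a_1}\cdots M_{a_n}$ and $K_X=u^TM_Xu$.
Note that $\det M_a=z$ and $M_{\overline X}=EM_XE$.

\begin{lemma}\label{l:matrix}
For every $X$, we have $m(X)=M_Xu$ and $zK_X=1+\theta F_X$.
In particular $m_0(X)$, $m_1(X)$ and $K_X$ have sign $+1$.
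\end{lemma}
\begin{proof}
We have $z(m_0(X)+m_1(X))=2z+\theta(F_X-1)=1+\theta F_X$.
Since $f_a(aX)=F_X$ and $f_{\overline a}(aX)=f_{\overline a}(X)$, this gives $m(aX)=M_a\,m(X)$.
For the empty string $m=u$.
Both identities follow.
\end{proof}

Define
$$
\delta(X)=f_0(X)-f_1(X),\qquad \Delta(Y,Z)=\delta(Y)\,m_1(Z)-\delta(Z)\,m_1(Y).
$$
As $m_0-m_1=\theta\delta$, we have
\begin{equation}\label{eq:det}
\det\big(m(Y),m(Z)\big)=\theta\,\Delta(Y,Z).
\end{equation}

\begin{lemma}\label{l:signs}
\mbox{}
\begin{itemize}
\item[(i)] $\delta(X)$ has sign $+1$, $0$ or $-1$ according as $X$ starts with $0$, is empty, or starts with $1$.
\item[(ii)] $\Delta(Y,Z)$ has sign $\sgn(Y,Z)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $X=0X'$, then $f_0(X)=F_{X'}$, while $f_1(X)$ is either zero or the polynomial of a proper suffix of $X'$.
Hence $f_1(X)\sqsubset f_0(X)$.
The case $X=1X'$ is symmetric, and the empty case is clear.

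(ii) Since $\Delta$ is antisymmetric, we may assume $Y<Z$.
By (\ref{eq:det}) and Lemma~\ref{l:matrix}, $\Delta(aY,aZ)=z\Delta(Y,Z)$, so we may remove the longest common prefix.
Then $Y$ is empty or starts with $0$, $Z$ is empty or starts with $1$, and they are not both empty.
The claim follows from (i), because $m_1$ has sign $+1$.
\end{proof}

\subsection{Operations on strings}

\subsubsection{Reflection operation}
We use two reflections.
The {\em plain} reflection is $X^*=X^R$, and for it we set $\eta=-1$.
The {\em complementing} reflection is $X^*=\overline X^R$, and for it we set $\eta=+1$.

\begin{lemma}[Reflection is monotone]\label{l:reflect}
For either reflection and all strings $U,V,W$,
\begin{equation}\label{eq:product}
F_{UVW}-F_{UV^*W}=\frac{\eta z}{2}\,\big(\delta(V)-\delta(V^*)\big)\,\Delta(U^*,W).
\end{equation}
This polynomial has sign $\eta\cdot\sgn(V,V^*)\cdot\sgn(U^*,W)$.
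\end{lemma}
\begin{proof}
Let
$$
J_0=\begin{pmatrix}z-1&z\\z&z-1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
e=\begin{pmatrix}1\\-1\end{pmatrix}.
$$
The matrices
$$
J_0M_0=\begin{pmatrix}z^2-z&z^2\\z^2&z^2+z-1\end{pmatrix}
\quad\text{and}\quad J_0M_1=E(J_0M_0)E
$$
are symmetric.
Hence $J_0M_a=M_a^TJ_0$, and so $J_0M_{X^R}=M_X^TJ_0$ for all $X$.
Take $J=J_0$ for the plain reflection and $J=J_0E$ for the complementing one.
In both cases
\begin{equation}\label{eq:J}
J^T=J,\qquad Ju=\theta u,\qquad Je=\eta e,\qquad JM_{X^*}=M_X^TJ.
\end{equation}
Thus $JM_{V^*}$ is the transpose of $JM_V$, and there is a polynomial $h_V$ with
$$
J(M_V-M_{V^*})=h_V\,\Omega.
$$
Multiplying by $e^T$ on the left and by $u$ on the right gives
\begin{equation}\label{eq:h}
2h_V=\eta\,\theta\,\big(\delta(V)-\delta(V^*)\big).
\end{equation}
By (\ref{eq:J}), $\theta u^TM_U=u^TJM_U=m(U^*)^TJ$. Therefore, using (\ref{eq:det}),
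$$
\theta\,(K_{UVW}-K_{UV^*W})=m(U^*)^TJ(M_V-M_{V^*})\,m(W)=h_V\,\theta\,\Delta(U^*,W).
$$
Lemma~\ref{l:matrix} gives $\theta(F_{UVW}-F_{UV^*W})=z(K_{UVW}-K_{UV^*W})$.
Together with (\ref{eq:h}), this proves (\ref{eq:product}).

By Lemma~\ref{l:signs}(ii), it remains to show that $\delta(V)-\delta(V^*)$ has sign $\sgn(V,V^*)$.
We use induction on $|V|$.
The claim is trivial if $V=V^*$, and it follows from Lemma~\ref{l:signs}(i) if $V$ and $V^*$ start with different symbols.
Otherwise $V=aYa^*$ and $V^*=aY^*a^*$ for some symbol $a$ and string $Y$. Then
$$
h_V\Omega=JM_a(M_Y-M_{Y^*})M_{a^*}=h_Y\,M_{a^*}^T\,\Omega\,M_{a^*}=z\,h_Y\Omega .
$$
By (\ref{eq:h}), $\delta(V)-\delta(V^*)=z(\delta(Y)-\delta(Y^*))$.
Since $\sgn(V,V^*)=\sgn(Y,Y^*)$, the induction is complete.
\end{proof}

\subsubsection{Reversing a block of runs}
The {\em alternating order} $\prec$ is the following total order on finite sequences of positive integers.
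The empty sequence is the smallest, and
$$
(a,\alpha)\prec(b,\beta)\iff a<b,\ \text{ or }\ a=b\text{ and }\beta\prec\alpha .
$$
Let $\sigma(\alpha,\beta)$ be $+1$, $0$ or $-1$ according as $\alpha\prec\beta$, $\alpha=\beta$ or $\alpha\succ\beta$.

\begin{lemma}[Block reversal]\label{l:block}
For all sequences $\alpha,\beta,\gamma$ of positive integers,
$F(\alpha,\beta,\gamma)-F(\alpha,\beta^R,\gamma)$ has sign $\sigma(\beta,\beta^R)\,\sigma(\alpha^R,\gamma)$.
\end{lemma}
\begin{proof}
Let $Y$ and $Z$ be strings with run sequences $\xi$ and $\zeta$.
If neither starts with $0$, then $\sgn(Y,Z)=\sigma(\xi,\zeta)$.
If neither starts with $1$, then $\sgn(Y,Z)=-\sigma(\xi,\zeta)$.
Both statements are immediate when a string is empty or the first runs differ in length.
Otherwise they follow by induction, on removing the first runs.

We may assume that $\beta$ is nonempty.
Take a string $UVW$ whose three parts consist of the runs in $\alpha$, $\beta$ and $\gamma$, with $V$ starting with $1$.
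Use the plain reflection if $V$ ends with $1$, and the complementing one otherwise.
Then $V^*$ has the same first and last symbols as $V$.
So $UV^*W$ has run sequence $(\alpha,\beta^R,\gamma)$, and $\sgn(V,V^*)=\sigma(\beta,\beta^R)$.
In the plain case neither $U^*$ nor $W$ starts with $1$, and in the complementing case neither starts with $0$.
Thus $\sgn(U^*,W)=\eta\,\sigma(\alpha^R,\gamma)$ in both cases, and Lemma~\ref{l:reflect} applies.
\end{proof}

\subsubsection{Balancing operation}
The balancing lemma of \cite{LL} moves a symbol from a long run to a short one, provided that the run lengths between them form a palindrome.
This hypothesis can be dropped if we also reverse the runs in between.

\begin{lemma}[Balancing without symmetry]\label{l:balance}
Let $x'\ge1$ and $x\ge x'+2$. For all sequences $\alpha,\beta,\gamma$,
$$
F(\alpha,x,\beta,x',\gamma)\sqsubset F(\alpha,x-1,\beta^R,x'+1,\gamma).
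$$
\end{lemma}
\begin{proof}
Take the string with run sequence $(\alpha,x,\beta,x',\gamma)$ in which the indicated run of length $x$ consists of $1$'s.
Write it as $UVW$, where $V$ starts with the last two symbols of that run and ends with the first symbol of the indicated run of length $x'$.
Choose the reflection as in the previous proof.
Then $UV^*W$ has run sequence $(\alpha,x-1,\beta^R,x'+1,\gamma)$.
As $V$ starts with $11$ and $V^*$ starts with $10$, we have $\sgn(V,V^*)=-1$.

In the plain case $U^*$ starts with $1^{x'}$, because $x-2\ge x'$, while $W$ starts with exactly $x'-1$ ones. Hence $U^*>W$.
In the complementing case $U^*$ starts with $0^{x'}$, while $W$ starts with exactly $x'-1$ zeros. Hence $U^*<W$.
So $\sgn(U^*,W)=\eta$, and by Lemma~\ref{l:reflect} the sign of $F_{UVW}-F_{UV^*W}$ is $-1$.
\end{proof}

\section{Almost balanced strings}\label{sec:max}

In this section we first find the best ordering of a given multiset of run lengths, and then the best multiset.

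We build orderings from the two ends inwards.
A partial ordering is a pair of sequences $P,Q$, called {\em stacks}, which stands for all orderings of the form $(P^R,\beta,Q)$ and their reversals $(Q^R,\beta^R,P)$.
Both stacks are initially empty.
To {\em push} an unused entry $v$ onto $P$ is to replace $P$ by $(v,P)$.
Once all entries are used, the resulting ordering is $(P^R,Q)$, up to reversal.

\begin{definition}
Let $\mathcal X$ be the multiset containing $\mu_i\ge1$ copies of $v_i$, where $v_1<v_2<\dots<v_p$.
For $i=1,\dots,p$, push one copy of $v_i$ onto the first stack if $i$ is odd and onto the second if $i$ is even, and then push the remaining copies onto the other stack.
The resulting ordering is
$$
\mathcal X^+=\big(v_1,\ (\mu_2-1)\times v_2,\ v_3,\ \dots,\ (\mu_3-1)\times v_3,\ v_2,\ (\mu_1-1)\times v_1\big).
$$
\end{definition}

For example, $\{1,\dots,6\}^+=(1,3,5,6,4,2)$.

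\begin{theorem}[The ordering with the most subsequences]\label{t:maxorder}
Every ordering $\xi$ of $\mathcal X$ satisfies $F(\xi)\sqsubseteq F(\mathcal X^+)$.
Equality holds only if $\xi$ is $\mathcal X^+$ or its reversal.
\end{theorem}
\begin{proof}
We first check that each push is made onto a stack that is $\preceq$ the other one.
Suppose that the first copy of $v$ is about to be pushed onto $P$, and that $P\preceq Q$. This holds initially.
All entries of $P$ and $Q$ are smaller than $v$, and we claim that
$$
(j\times v,Q)\preceq(v,P)\qquad\text{for all }j\ge0.
$$
For $j=0$, the stack $Q$ is empty or starts with a smaller entry.
For $j=1$ the claim is equivalent to $P\preceq Q$.
For $j\ge2$ it follows from $P\prec((j-1)\times v,Q)$.
This covers the remaining copies of $v$ and the first copy of the next value.

We now transform $\xi$ so that it agrees with one more push at a time.
Suppose that the next push puts $v$ onto $P$.
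After reversing the whole sequence if necessary, the current ordering is $(P^R,\beta,Q)$, and $v$ is the least entry of $\beta$.
If $\beta$ starts with $v$, there is nothing to do.

Otherwise write $\beta=(\beta',\tau)$, where $\beta'$ ends at the last occurrence of $v$ in $\beta$.
Then $\beta'\succ\beta'^R$.
Moreover $P\preceq(\tau,Q)$.
For empty $\tau$ this was shown above, and for nonempty $\tau$ the first entry of $\tau$ exceeds $v$, hence all entries of $P$.
Lemma~\ref{l:block} gives
$$
F(P^R,\beta',\tau,Q)\sqsubseteq F(P^R,\beta'^R,\tau,Q),
$$
and the ordering on the right agrees with the push.
Equality requires $P=(\tau,Q)$, in which case the step merely reverses the whole sequence.
After the last push we have reached $\mathcal X^+$ or its reversal, and both claims follow.
\end{proof}

\begin{theorem}[Almost balanced strings have the most subsequences]\label{t:main}
Let $1\le r\le n$, and let $X$ be a binary string of length $n$ with $r$ runs.
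Then $|D_t(X)|\le|D_t(A_{n,r})|$ for all $0\le t\le n$.
If equality holds for all $t$, then $X$ is $A_{n,r}$ up to reversal and complementation.
\end{theorem}
\begin{proof}
As long as two run lengths differ by at least $2$, apply Lemma~\ref{l:balance}, first reversing the string if the shorter run precedes the longer one.
Each step preserves $n$ and $r$, strictly increases $F$ in the order $\sqsubset$, and decreases the sum of the squared run lengths.
The process therefore stops.
At that point the multiset $\mathcal X$ of run lengths consists of $r-s\ge1$ copies of $k$ and $s$ copies of $k+1$.
For this multiset $S(\mathcal X^+)=A_{n,r}$, so Theorem~\ref{t:maxorder} gives the inequality.
If equality holds for all $t$, then no balancing step was made, and the equality case of Theorem~\ref{t:maxorder} applies.
\end{proof}

\section{Our upper bound}\label{sec:upper}

In this section we give an exact expression for the maximum, estimate it, and compare it with the earlier bounds.
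We use the notation of (\ref{eq:Phi}), and write $[z^j]f$ for the coefficient of $z^j$ in $f$.

\subsection{Exact expression}

\begin{lemma}\label{l:exact}
Let $T_x=\begin{pmatrix}c_x&z^x\\1&0\end{pmatrix}$ and $K=K_{A_{n,r}}$. Then
$$
K=u^T\,T_k\,T_{k+1}^{\,s}\,T_k^{\,r-s-1}\,u
\qquad\text{and}\qquad
|D_t(A_{n,r})|=\sum_{i=0}^{t}2^{-i-1}\,[z^{n-t+i}]K.
$$
\end{lemma}
\begin{proof}
The first formula follows from $T_x=M_0^xE$, $M_1=EM_0E$ and $Eu=u$.
Let $N_j=[z^j]F_{A_{n,r}}$, so that $N_{n+1}=0$.
By Lemma~\ref{l:matrix},
\begin{equation}\label{eq:coef}
[z^j]K=2N_j-N_{j+1}\ge0 .
\end{equation}
Hence the sum telescopes to $N_{n-t}$.
\end{proof}

\subsection{Evaluating the expression}

\begin{lemma}\label{l:eigen}
For real $z\ge1/2$ we have $z\lambda_k<\lambda_{k+1}$ and
$$
\tfrac14\,\lambda_k^{r-s}\lambda_{k+1}^s\le K(z)\le16\,\lambda_k^{r-s}\lambda_{k+1}^s .
$$
\end{lemma}
\begin{proof}
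The number $\lambda_x$ is the positive root of $\lambda^2=c_x\lambda+z^x$.
Thus $\lambda_x\ge c_x\ge z^x$. Also $\lambda_x\ge1$, because $c_x+z^x\ge1$.
Put $\rho_x=z^x/\lambda_x=\lambda_x-c_x\in(0,1]$.
The row vector $w_x=(1,\rho_x)$ satisfies $w_xT_x=\lambda_xw_x$.

We have $\lambda_k\le1+c_k\le2\lambda_k$ and $\lambda_{k+1}=z(1+c_k)+\rho_{k+1}$, where $\rho_{k+1}\le1\le2z\lambda_k$.
So $z\lambda_k<\lambda_{k+1}\le4z\lambda_k$.
It follows that, entry by entry,
$$
\lambda_kw_k\le u^TT_k\le2\lambda_kw_k,\qquad w_{k+1}\le w_k\le4w_{k+1},\qquad 1\le w_ku\le2 .
$$
All the matrices are nonnegative, so we may apply these inequalities from left to right in the product of Lemma~\ref{l:exact}.
This gives both bounds on $K(z)$.
\end{proof}

For the lower estimate we use a theorem of Chase \cite{Chase}: for any string of length $n$, the numbers $N_j$ of distinct subsequences of length $j$ satisfy $N_j^2\ge N_{j-1}N_{j+1}$ for $0<j<n$.

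\begin{theorem}[Size of the maximum]\label{t:asym}
For all $1\le r\le n$ and $0\le t\le n$,
$$
\frac{\Phi(n,r,t)}{8(n+1)}\le|D_t(A_{n,r})|\le8\,\Phi(n,r,t).
$$
\end{theorem}
\begin{proof}
Let $\ell=n-t$.
For $z\ge1/2$ we have $2^{-i}\le z^i$, so Lemma~\ref{l:exact} and (\ref{eq:coef}) give $N_\ell\le\frac12z^{-\ell}K(z)$.
The upper bound follows from Lemma~\ref{l:eigen}.

For the lower bound, choose $z\ge1/2$ for which $N_\ell z^\ell$ is a largest term of $F_{A_{n,r}}(z)$.
If $\ell=n$, any sufficiently large $z$ will do.
If $\ell<n$, then $z=N_\ell/N_{\ell+1}$ works by Chase's theorem, and it is at least $1/2$ by (\ref{eq:coef}).
Using (\ref{eq:coef}) once more,
$$
(n+1)N_\ell z^\ell\ge F_{A_{n,r}}(z)\ge\tfrac12K(z)\ge\tfrac18\lambda_k^{r-s}\lambda_{k+1}^s .
$$
Dividing by $(n+1)z^\ell$ proves the claim.
\end{proof}

\subsection{Improving the known upper bounds}

\begin{corollary}\label{c:gap}
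Fix $k\ge1$ and $0<\epsilon<1/6$.
There is $g>1$ such that the following hold whenever $n=rk+s$, $0<s<r$ and $\epsilon n\le t\le n$.
\begin{itemize}
\item[(i)] The bound (\ref{eq:LL}) is at least $\dfrac{g^{r-s}}{64(2n+1)}\,|D_t(A_{n,r})|$.
\item[(ii)] If $t\le(\frac13-\epsilon)n$, the bound (\ref{eq:HR}) is at least $\dfrac{g^{s}}{64(n+1)}\,|D_t(A_{n,r})|$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $n'=r(k+1)\le2n$.
Since $B_{r,k+1}=A_{n',r}$ and $C_n=A_{n,n}$, Theorem~\ref{t:asym} reduces both claims to comparisons of $\Phi$.

(i) The function $z^{t-n'}\lambda_{k+1}^r$ is at least $z^t$, and at $z=1$ it is at most $(k+2)^r$.
Its infimum is therefore attained in the interval $[1/2,(k+2)^{1/\epsilon}]$.
Its ratio to the function defining $\Phi(n,r,t)$ is $(\lambda_{k+1}/(z\lambda_k))^{r-s}$.
By Lemma~\ref{l:eigen} and compactness, this ratio is at least $g^{r-s}$ on the interval, for some $g>1$.

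(ii) Put $\lambda=\lambda_1$, so that $z=\lambda^2/(\lambda+1)$, and $z\ge1/2$ corresponds to $\lambda\ge1$.
The function $z^{t-n}\lambda^n=\lambda^{2t-n}(\lambda+1)^{n-t}$ is minimized at $\lambda=n/t-2$.
This point lies in a compact subset of $(1,\infty)$ depending only on $\epsilon$.
The ratio to the function defining $\Phi(n,r,t)$ is $(\lambda^k/\lambda_k)^{r-s}(\lambda^{k+1}/\lambda_{k+1})^s$.
So it suffices to show that $\lambda_x<\lambda^x$ when $x\ge2$ and $\lambda>1$.
This is equivalent to $a_x<\lambda^x$, where $a_x=c_x+(z/\lambda)^x$.
Now $a_1=\lambda$, and inductively
$a_{x+1}<z(1+a_x)\le z(1+\lambda^x)\le z\lambda^{x-1}(1+\lambda)=\lambda^{x+1}$.
\end{proof}

\section{Orderings with the fewest subsequences}\label{sec:min}

Block reversals also give a tight lower bound for each multiset of run lengths.
This refines the lower bound of \cite{LL}, which depends only on $n$ and $r$.

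\begin{definition}
Start with two empty stacks.
At each odd step, push the largest unused entry of $\mathcal X$ onto the stack that is smaller in the order $\prec$.
At each even step, push the smallest unused entry onto the larger stack.
Ties go to the first stack.
The resulting ordering is denoted $\mathcal X^-$.
\end{definition}

For example, $\{1,\dots,6\}^-=(6,1,4,3,2,5)$.

\begin{theorem}[The ordering with the fewest subsequences]\label{t:minorder}
Every ordering $\xi$ of $\mathcal X$ satisfies $F(\mathcal X^-)\sqsubseteq F(\xi)$.
Equality holds only if $\xi$ is $\mathcal X^-$ or its reversal.
\end{theorem}
\begin{proof}
At any stage, call $(\tau,L)$ an {\em extension} if $L$ is one of the stacks and $\tau$ is a possibly empty sequence of unused entries.
We claim that the receiving stack is the least extension before an odd step, and the greatest extension before an even step.

This holds initially.
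Suppose that an odd step pushes $v$ onto $P$.
Afterwards, every extension other than the two stacks has the form $(v',\zeta)$, where $v'\le v$ and $\zeta$ was an extension before the step.
Then $\zeta\succeq P$, and so $(v',\zeta)\preceq(v,P)$.
Hence the larger of the new stacks is the greatest extension.
The argument for an even step is the same with all inequalities reversed.

We now transform $\xi$ as in the proof of Theorem~\ref{t:maxorder}.
Let the current ordering be $(P^R,\beta,Q)$, and let the next push put $v$ onto $P$.
If $\beta$ does not start with $v$, write $\beta=(\beta',\tau)$ with $\beta'$ ending in $v$.
At an odd step $\beta'\prec\beta'^R$ and $P\preceq(\tau,Q)$.
At an even step both relations are reversed.
In either case Lemma~\ref{l:block} gives
$$
F(P^R,\beta'^R,\tau,Q)\sqsubseteq F(P^R,\beta',\tau,Q),
$$
with equality only if the step reverses the whole sequence.
The process ends at $\mathcal X^-$ or its reversal.
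\end{proof}

\section{Deletion patterns and larger alphabets}\label{sec:dp}

We now consider strings over an alphabet of size $q\ge3$.
Let $X$ have run lengths $x_1,\dots,x_r$.
A {\em deletion pattern} \cite{MKB,LL} is an integer vector $(d_1,\dots,d_r)$ with $0\le d_i\le x_i$, which prescribes the deletion of $d_i$ symbols from run $i$.
Its size is $\sum_i d_i$.
Put
$$
[j]=1+y+\dots+y^{j-1},\qquad G_X=\sum_t|D_t(X)|\,y^t,\qquad \Pi_X=\prod_{i=1}^r[x_i+1].
$$
The polynomial $\Pi_X$ counts patterns by size, so $G_X\sqsubseteq\Pi_X$.
We call $X$ {\em cyclic} if, after renaming the symbols, run $i$ consists of the symbol $i\bmod q$ for every $i$.

\begin{lemma}\label{l:cyclic}
Let $X$ be cyclic with all $x_i\ge k$, and let $p_i=y^{x_i}/[x_i+1]$. Then, as formal power series,
$$
G_X\equiv\Pi_X\,(1-y\,\Sigma_X)\pmod{y^{2(q-1)k+2}},
\qquad\text{where}\quad
\Sigma_X=\sum_{i=1}^{r-q}(1-p_i)\,p_{i+1}\cdots p_{i+q-1}\,(1-p_{i+q}).
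$$
\end{lemma}
\begin{proof}
Call a pattern {\em bad at $i$}, for $1\le i\le r-q$, if $d_i\ge1$, the runs $i+1,\dots,i+q-1$ are deleted entirely, and run $i+q$ is not.
We claim that a pattern is the lexicographically least one producing its subsequence if and only if it is nowhere bad.

If it is bad at $i$, then moving one deletion from run $i$ to run $i+q$ gives a smaller pattern with the same result.
Conversely, suppose that a smaller pattern $d'$ gives the same result as $d$, and that they first differ at run $h$.
Then the first symbol kept by $d$ after run $h$ equals the symbol of run $h$.
It therefore lies in a run $j\ge h+q$, and $d$ is bad at $j-q$.

So $G_X$ counts the patterns that are nowhere bad.
The patterns bad at $i$ are counted by $y\Pi_X$ times the $i$-th term of $\Sigma_X$.
If a pattern is bad at $i$ and at $i'>i$, then $i'\ge i+q$, since run $i+q$ is not deleted entirely.
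Such a pattern has size at least $2((q-1)k+1)$, and the lemma follows.
\end{proof}

\begin{theorem}[No common maximizer for $q\ge3$]\label{t:qary}
Let $q\ge3$, $k\ge2q-2$, $r=3q-1$ and $n=rk+2$.
Among the $q$-ary strings of length $n$ with $r$ runs, none maximizes $|D_t|$ for all $t$.
\end{theorem}
\begin{proof}
Call a run {\em short} if its length is $k$, and {\em long} if its length is $k+1$.
Let $X$ and $Y$ be cyclic strings with long runs in positions $\{q,2q-1\}$ and $\{q,2q\}$ respectively, and with all other runs short.
Put $\Pi=[k+1]^{r-2}[k+2]^2$.
By Lemma~\ref{l:cyclic}, $G_X$ agrees with $\Pi$ in all degrees up to $(q-1)k$.

Suppose that $Z$ is a maximizer for all $t$.
In three steps we show that $G_Z$ equals $G_X$ or $G_Y$, and in a fourth we show that these two are incomparable.

{\em Step 1: the run lengths of $Z$.}
Suppose that some run of $Z$ is neither short nor long.
Then either the least run length $x$ is smaller than $k$, or $x=k$ and there are $r-1$ short runs.
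Writing $[j]=(1-y^j)/(1-y)$, we see in both cases that $\Pi_Z$ has a smaller coefficient than $\Pi$ in degree $x+1\le(q-1)k$.
Thus $|D_{x+1}(Z)|<|D_{x+1}(X)|$, a contradiction.
So $Z$ has two long runs and $r-2$ short ones, and $\Pi_Z=\Pi$.

{\em Step 2: the symbols of $Z$.}
Suppose that runs $i<j<i+q$ have the same symbol.
Delete all runs between them, and one symbol from either run $i$ or run $j$.
These two patterns give the same subsequence, and their size $t$ is at most $(q-2)k+3\le(q-1)k$.
Again $|D_t(Z)|<|D_t(X)|$.
So any $q$ consecutive runs have distinct symbols, and $Z$ is cyclic.

{\em Step 3: the positions of the long runs.}
By Lemma~\ref{l:cyclic}, the coefficient of $y^{(q-1)k+1}$ in $\Pi-G_Z$ is the number of windows $\{i+1,\dots,i+q-1\}$, $1\le i\le2q-1$, that contain no long run.
A position $j$ lies in at most $q-1$ windows, with equality exactly when $q\le j\le2q$.
Two such positions share no window exactly when they are at distance at least $q-1$.
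So the long runs of $Z$ are in positions $\{q,2q-1\}$, $\{q,2q\}$ or $\{q+1,2q\}$.
The first and third choices are mirror images. Hence $G_Z\in\{G_X,G_Y\}$.

{\em Step 4: comparing $X$ and $Y$.}
Let $a=y^k/[k+1]$, $b=y^{k+1}/[k+2]$, $\bar a=1-a$ and $\bar b=1-b$.
The sums $\Sigma_X$ and $\Sigma_Y$ differ only in the terms $i=q-1$, $q$ and $2q-1$. Therefore
\begin{align*}
\Sigma_Y-\Sigma_X
&=a^{q-2}\big((\bar a^2b-\bar ab\bar b)+(a\bar b^2-\bar ab\bar b)+(\bar a^2b-a\bar a\bar b)\big)\\
&=a^{q-2}(a-b)(a\bar b-2\bar ab).
\end{align*}
Here
$$
a-b=\frac{y^k}{[k+1][k+2]},\qquad a\bar b-2\bar ab=\frac{y^k\,(2-[k+1])}{[k+1][k+2]} .
$$
Lemma~\ref{l:cyclic} now yields
$$
G_X-G_Y\equiv y^{qk+1}\big(2[k+1]^{2q-3}-[k+1]^{2q-2}\big)\pmod{y^{2(q-1)k+2}} .
$$
Let $0\le j\le k$ and $t=qk+1+j$.
Then $t\le2(q-1)k+1$, because $q\ge3$.
Also $[k+1]$ agrees with $1/(1-y)$ up to degree $k$. Hence
$$
|D_t(X)|-|D_t(Y)|=2\binom{j+2q-4}{j}-\binom{j+2q-3}{j}=\binom{j+2q-4}{j}\,\frac{2q-3-j}{2q-3}.
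$$
This is positive for $j=0$ and negative for $j=2q-2\le k$.
So neither $X$ nor $Y$ is a maximizer for all $t$, which contradicts Step 3.
\end{proof}

\section{Concluding remarks}

Together with the lower bound of \cite{LL}, Theorem~\ref{t:main} determines both extremes of $|D_t(X)|$ over binary strings, for every length, number of runs and number of deletions.
Theorems~\ref{t:maxorder} and~\ref{t:minorder} do the same for every multiset of run lengths.
For $q\ge3$ and $r\nmid n$, we have not determined the maximum for an individual $t$.
By Theorem~\ref{t:qary}, a general solution of that problem must let the extremal string vary with $t$.

\end{document}
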